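\documentclass[10pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[mathscr]{euscript}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[margin=1.4in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}

\newcommand{\mc}{\mathscr}
\newcommand{\cA}{\mc{A}}
\newcommand{\cD}{\mc{D}}
\newcommand{\cG}{\mc{G}}
\newcommand{\cH}{\mc{H}}
\newcommand{\cM}{\mc{M}}
\newcommand{\cN}{\mc{N}}
\newcommand{\cP}{\mc{P}}
\newcommand{\cX}{\mc{X}}
\newcommand{\cY}{\mc{Y}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Fl}{\mc{F}\ell}
\newcommand{\cat}{\mathsf{DGCat}}
\newcommand{\alg}{\mathsf{Alg}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\op}{\mathrm{op}}
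\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Arr}{Arr}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator*{\colim}{colim}

\title{The affine Hecke category is built one arrow at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a simply-connected semisimple group in characteristic zero. Tao and Travkin showed that its affine Hecke category is the colimit, among monoidal DG-categories, of the Hecke categories of the standard parahoric subgroups. We give a short proof, which also covers Kac--Moody groups. The main observation is that extending a linear functor across a Schubert cell means choosing a single arrow, whichever parahoric subgroup is acting. This turns the inductive step of Li, Nadler, Varshavsky and Yun into one cartesian square of spaces, and removes all relative tensor products from the argument.
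\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Monoidal colimits}
Work over an algebraically closed field of characteristic zero. Let $\cG$ be either the loop group of a simply-connected semisimple group or a simply-connected Kac--Moody group. Write $(I, W)$ for its Coxeter system and $\bI$ for its standard Iwahori (resp.\ Borel) subgroup. Let $\cP$ be the poset of subsets $J \subseteq I$ for which $W_J$ is finite. Each $J \in \cP$ gives a standard parahoric (resp.\ parabolic) subgroup $\bP_J \supseteq \bI$.

Every Coxeter relation lives in a finite $W_J$, so the group $W$ is the colimit of these subgroups. Tao and Travkin~\cite[Thm.\ 4.4.3]{TT} lifted this fact to the Hecke categories $\cH := \cD(\bI \backslash \cG / \bI)$ and $\cH_J := \cD(\bI \backslash \bP_J / \bI)$:
\[
	\colim_{J \in \cP} \cH_J \xrightarrow{\ \sim\ } \cH \qquad \text{in monoidal DG-categories.}
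\]
The purpose of this paper is to give a short proof of their result (Theorem~\ref{mainthm}).

Call the left hand side $\cH'$. We never compute it. It is enough to know that $\cH$ is the free $\cH'$-module on the unit object $\one$, which is a statement about functors:
\begin{itemize}
	\item For any object $m$ of an $\cH'$-module $\cM$, there is an essentially unique functor $\phi : \cH \to \cM$ which sends $\one$ to $m$ and is compatibly $\cH_J$-linear for all $J \in \cP$.
\end{itemize}

\subsection{Cells as arrows}
We construct $\phi$ one Schubert cell at a time. Suppose that, for each $J$, it has been defined on the $\cH_J$-module generated by the cells which precede $w$. Let $\Delta_w$ be the standard object, let $\partial_w \to \Delta_w$ be its $!$-restriction to the boundary of the cell, and let $D$ be the left descent set of $w$. There are two cases:
\begin{itemize}
	\item If $J$ meets $D$, then the coset $W_J w$ has already appeared, and there is nothing to extend.
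	\item If $J$ misses $D$, then the coset is new. An $\cH_J$-linear extension across it is the same thing as an arrow out of $\phi(\partial_w)$, namely the image of $\partial_w \to \Delta_w$. This description does not mention $J$.
\end{itemize}
In both cases, the extension problem for $J$ is the same as the one for $J \cap D$. Since $D \in \cP$, solving all of these problems compatibly amounts to solving the one for $J = D$. That problem falls under the first case, so it has exactly one solution.

\subsection{Outline}
The paper has two parts:
\begin{itemize}
	\item Section~\ref{s-lin} proves two general facts about linear functors. Linearity over a monoidal colimit can be specified term by term (\ref{local}), and an explicit pushout extends a functor across one new object (\ref{attach}).
	\item Section~\ref{s-main} recalls two standard properties of the objects $\Delta_w$ and carries out the induction described above.
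\end{itemize}

\subsection{Notations and conventions}
As in~\cite[Chap.\ 1]{GR}, $\cat$ is the $\infty$-category of presentable DG-categories and continuous (i.e.\ colimit-preserving) functors. We write $\Hom$ for the complex of maps in a DG-category, $\Arr(\cM)$ for the category of arrows in $\cM$, and $\cM^\simeq$ for the space of objects of $\cM$. A set of objects \emph{generates} a DG-category under colimits and shifts if and only if its right orthogonal is zero.

Modules are left modules in $\cat$, and all products and actions are denoted $\star$. The continuous $\cA$-linear functors $\cN \to \cM$ form a DG-category $\Fun_\cA(\cN, \cM)$, whose space of objects is $\Map_\cA(\cN, \cM)$. Evaluation at $\one$ identifies $\Fun_\cA(\cA, \cM)$ with $\cM$. Recall that $\alg(\cat)$ has small colimits~\cite[Cor.\ 3.2.3.3]{HA}, and that colimits of modules are computed in $\cat$~\cite[Cor.\ 4.2.3.5]{HA}.

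\subsection{Related work}
The proof in~\cite{TT} rewrites $\cH'$ as a colimit over a category of words and analyzes it using bistratified categories and spaces of galleries. A much shorter proof was found by Li, Nadler, Varshavsky and Yun~\cite{LNVY}, who trace its core to forthcoming work of Dhillon, Varshavsky and Yang. That proof is the closest to ours. Passing to modules, exhausting $W$ by unions of cosets, and splitting into cases by descent sets all appear in~\cite[\S\S 2.1--2.2]{LNVY}, and we claim no novelty for them. The last two ideas go back to the proof that the Davis complex is contractible~\cite[Chap.\ 8]{Davis}.

The simplification lies in the inductive step and its input. The proof in~\cite{LNVY} computes the induced module $\colim_J \cH \otimes_{\cH_J} \cN$. To do so, it identifies the category of sheaves on each coset with a relative tensor product, transports recollements through $-\otimes_{\cH_J} \cN$, and compares two colimits of glued categories by way of the subposet of those $J$ which meet the descent set. None of these three steps occurs here. They are replaced by the invertibility of $\Delta_w$, the pushout formula in Proposition~\ref{attach}, and the adjunction $J \mapsto J \cap D$. On the other hand, the axioms of~\cite{LNVY} do not require invertible objects, and that paper also treats disconnected groups, which we do not.

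The two results of Section~\ref{s-lin} are forms of known principles, and we prove them directly. For Lemma~\ref{local}, compare~\cite[Cor.\ 4.8.5.13]{HA}. Proposition~\ref{attach} reflects the agreement of lax limits and lax colimits of stable categories, see~\cite{CDW}.

\section{Linear functors} \label{s-lin}

\subsection{Linearity over a monoidal colimit}

\begin{lem} \label{local}
Let $\cA = \colim_J \cA_J$ be a colimit in $\alg(\cat)$, indexed by a poset with a least element. For any $\cA$-modules $\cN$ and $\cM$, restriction gives an equivalence
\[
	\Map_\cA(\cN, \cM) \xrightarrow{\ \sim\ } \lim_J \Map_{\cA_J}(\cN, \cM).
\]
\end{lem}
\begin{proof}
The poset is contractible, so both sides map to the space of all continuous functors $\cN \to \cM$. We compare the fibers over a functor $f$.

If $e$ is an object of an $\infty$-category tensored over $\cat$, and $e$ has an endomorphism object, then the space $\Act_\cA(e)$ of $\cA$-actions on $e$ is the space of algebra maps $\cA \to \End(e)$, see~\cite[\S 4.7.1]{HA}. Hence $\Act_\cA(e) \simeq \lim_J \Act_{\cA_J}(e)$. This applies to $\cN$ and $\cM$. It also applies to $f \in \Arr(\cat)$, whose endomorphism object is $\End(\cN) \times_{\Fun(\cN, \cM)} \End(\cM)$. The space of $\cA$-linear structures on $f$ is the fiber of
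\[
	\Act_\cA(f) \to \Act_\cA(\cN) \times \Act_\cA(\cM)
\]
over the given actions. It is therefore the limit of the spaces of $\cA_J$-linear structures on $f$.
\end{proof}

\subsection{Attaching one object}
In this subsection, $\cA$ is a monoidal DG-category which is generated by invertible objects.

\subsubsection{Right adjoints} \label{adjoints}
Let $f$ be an $\cA$-linear functor whose right adjoint $g$ is continuous. Then $g$ is $\cA$-linear, and so are the unit and counit. Indeed, $g$ is always lax linear~\cite[Chap.\ 1, \S 3.5]{GR}, the structure map $a \star g(y) \to g(a \star y)$ being the mate of $f(a \star -) \simeq a \star f(-)$. This mate is an isomorphism when $a$ is invertible, because $a$ then acts by equivalences. By continuity, it is an isomorphism for all $a$.

\subsubsection{Definition} \label{attach-def}
Let $\cX \subseteq \cY$ be a full embedding of $\cA$-modules, and let $\Delta \in \cY$. We say that $\cY$ is obtained from $\cX$ by \emph{attaching} $\Delta$ if the following hold:
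\begin{enumerate}[label=(A\arabic*)]
	\item The embedding has a continuous right adjoint $p : \cY \to \cX$.
	\item The functor $a \mapsto a \star \Delta$ is fully faithful and has a continuous right adjoint $q : \cY \to \cA$.
	\item The kernel of $q$ is $\cX$.
\end{enumerate}
Put $\partial := p(\Delta)$. The counit $\epsilon : \partial \to \Delta$ is called the \emph{attaching arrow}.

\begin{prop} \label{attach}
In this situation, the following square is cartesian for every $\cA$-module $\cM$:
\[
\begin{tikzcd}[column sep = huge]
	\Map_\cA(\cY, \cM) \ar[r, "\psi \mapsto \psi(\epsilon)"] \ar[d] & \Arr(\cM)^\simeq \ar[d, "\mathrm{source}"] \\
	\Map_\cA(\cX, \cM) \ar[r, "\phi \mapsto \phi(\partial)"] & \cM^\simeq
\end{tikzcd}
\]
\end{prop}
\begin{proof}
A point of the fibered product is a pair $(\phi, u)$, where $\phi : \cX \to \cM$ is linear and $u : \phi(\partial) \to m$ is an arrow in $\cM$. We will write down the extension $\psi$ which corresponds to it.

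By~\ref{adjoints}, $p$ and $q$ are linear. Applying the counit $p \to \id$ to the counit $q(y) \star \Delta \to y$ gives the left square below, which is a square of linear functors of $y \in \cY$.
\[
\begin{tikzcd}
	q(y) \star \partial \ar[r, "\id \star \epsilon"] \ar[d] & q(y) \star \Delta \ar[d] \\
	p(y) \ar[r] & y
\end{tikzcd}
\qquad \qquad
\begin{tikzcd}
	q(y) \star \phi(\partial) \ar[r, "\id \star u"] \ar[d] & q(y) \star m \ar[d] \\
	\phi(p(y)) \ar[r, "\theta"] & \psi(y)
\end{tikzcd}
\]
By (A2), $q$ kills the cofiber of $q(y) \star \Delta \to y$. By (A3), this cofiber lies in $\cX$, where $p \to \id$ is an isomorphism. Hence the left square is a pushout.

Given $(\phi, u)$, define $\psi \in \Fun_\cA(\cY, \cM)$ by the pushout square on the right, whose first column is $\phi$ applied to the first column on the left. This construction is inverse to restriction:
\begin{itemize}
	\item If $(\phi, u)$ is restricted from a linear functor $\psi_0$, then applying $\psi_0$ to the left square shows that $\psi \simeq \psi_0$.
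	\item Conversely, start with any $(\phi, u)$. On $\cX$ we have $q = 0$ and $p = \id$, so $\theta$ identifies $\phi$ with $\psi|_\cX$. At $y = \Delta$ we have $q(y) = \one$, and the first column is the identity, so $\theta_\Delta$ is $u$. Since $p(\epsilon) = \id_\partial$, the naturality of $\theta$ along $\epsilon$ gives $\psi(\epsilon) \circ \theta_\partial \simeq \theta_\Delta \simeq u$. Thus $\psi$ restricts to $(\phi, u)$.
\end{itemize}
These identifications are functorial in $\psi_0$ and in $(\phi, u)$, respectively.
\end{proof}

\section{Colimit presentation of the Hecke \texorpdfstring{$\infty$}{oo}-category} \label{s-main}

\subsection{The Hecke \texorpdfstring{$\infty$}{oo}-category}

\subsubsection{Definition} \label{hecke-def}
Let $\Fl := \cG / \bI$. Call a subset $Z \subseteq W$ \emph{closed} if it is finite and downward closed in the Bruhat order. The corresponding union of Schubert cells $\Fl_Z \subseteq \Fl$ is a projective variety. Let $\cH[Z]$ be the DG-category of $\bI$-equivariant $\cD$-modules on it. As in~\cite[\S 4.1]{TT}, the Hecke category is
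\[
	\cH := \colim_Z \cH[Z],
\]
with transition functors given by direct image, and with the convolution monoidal structure. Each $\cH[Z]$ is a full subcategory of $\cH$. For $J \in \cP$, the subcategory $\cH_J := \cH[W_J]$ is monoidal. These embeddings define a functor
\[
	\cH_\bullet : \cP^\triangleright \to \alg(\cat)
\]
whose value at the cone point is $\cH$.

\subsubsection{Standard objects} \label{standard}
For $w \in W$, let $j_w$ be the embedding of the $w$ Schubert cell, and let $\Delta_w \in \cH$ be the $j_{w!}$-extension of the constant sheaf, placed in perverse degree zero. In particular, $\Delta_1 = \one$. We need two well-known facts:
\begin{enumerate}[label=(H\arabic*)]
	\item For closed $Z$, the embedding $\cH[Z] \subseteq \cH$ has a continuous right adjoint $p_Z$. An object $x$ lies in $\cH[Z]$ if and only if $\Hom(\Delta_v, x) = 0$ for all $v \notin Z$.
	\item If $\ell(vw) = \ell(v) + \ell(w)$, then $\Delta_v \star \Delta_w \simeq \Delta_{vw}$. For $s \in I$, the object $\Delta_s$ is invertible in $\cH_{\{s\}}$.
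\end{enumerate}

Let us recall why they hold. In (H1), $p_Z$ is $!$-restriction, and $x \in \cH[Z]$ if and only if $j_v^! x = 0$ for all $v \notin Z$. Equivariant $\cD$-modules on a cell form the category $\cD(\mathrm{pt}/T)$, where $T$ is the maximal torus. This is the category of modules over the exterior algebra $H_*(T)$, see~\cite[\S 7.2]{DG}, and it is generated by the augmentation module, i.e.\ the constant sheaf. So $j_v^! x = 0$ if and only if $\Hom(\Delta_v, x) = 0$.

For (H2), see~\cite[Lem.\ 8]{AB} and~\cite[\S 3.2]{BY}, whose arguments apply equally to $\cD$-modules. The first claim holds because multiplication identifies the twisted product of the $v$ and $w$ cells with the $vw$ cell. The inverse of $\Delta_s$ is the corresponding $*$-extension. Indeed, in either order, their convolution has fiber $H^*_c(\mathbb{A}^1)[2]$ at the base point of $\bP_{\{s\}}/\bI \simeq \mathbb{P}^1$. Any other fiber is a shift of the cohomology of the constant sheaf on $\mathbb{G}_m$, extended by $!$ at one end and by $*$ at the other, and this vanishes.

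\subsubsection{Consequences} \label{conseq}
By (H1), an object of $\cH[Z]$ which is right orthogonal to $\Delta_v$ for all $v \in Z$ is zero, so these $\Delta_v$ generate $\cH[Z]$. By (H2), every $\Delta_w$ is invertible, and its inverse lies in $\cH_J$ if $w \in W_J$. In particular, each $\cH_J$ is generated by invertible objects.

\subsection{Filtration by cosets}

\subsubsection{} \label{filt}
If $W$ is finite, then $I$ is a terminal object of $\cP$ and there is nothing to prove, so assume that $W$ is infinite. List its elements as $w_0 = 1, w_1, w_2, \ldots$ in order of weakly increasing length. The sets $Z_n := \{w_0, \ldots, w_n\}$ are closed.

Let $J \in \cP$. The cells indexed by $W_J Z_n$ make up $\bP_J \cdot \Fl_{Z_n}$, which is $\bP_J$-stable and is closed because $\bP_J / \bI$ is proper. Hence $\cH[W_J Z_n]$ is an $\cH_J$-submodule of $\cH$. By~\ref{hecke-def}, we have
\[
	\cH[W_J Z_0] = \cH_J \qquad \text{and} \qquad \colim_n \cH[W_J Z_n] \simeq \cH.
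\]

For $w \in W$, let $D(w) := \{s \in I \mid \ell(sw) < \ell(w)\}$. This set is nonempty when $w \neq 1$, and it always belongs to $\cP$~\cite[Lem.\ 4.7.2]{Davis}. If $J \cap D(w) = \emptyset$, then $\ell(vw) = \ell(v) + \ell(w)$ for all $v \in W_J$~\cite[Prop.\ 2.4.4]{BB}.

\begin{lem} \label{cosets}
Let $n \ge 1$, $w := w_n$, and $J \in \cP$.
\begin{enumerate}[label=(\roman*)]
	\item If $J$ meets $D(w)$, then $\cH[W_J Z_n] = \cH[W_J Z_{n-1}]$.
	\item Otherwise, the $\cH_J$-module $\cH[W_J Z_n]$ is obtained from $\cH[W_J Z_{n-1}]$ by attaching $\Delta_w$. The attaching arrow is $p_{Z_{n-1}}(\Delta_w) \to \Delta_w$, independently of $J$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (i), any $s \in J \cap D(w)$ satisfies $sw \in Z_{n-1}$, so $w \in W_J Z_{n-1}$.

In case (ii), $w$ is the unique shortest element of $W_J w$, so this coset misses $Z_{n-1}$ and
\[
	W_J Z_n = W_J Z_{n-1} \sqcup W_J w.
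\]
Condition (A1) holds with $p = p_{W_J Z_{n-1}}$. Since $\Delta_w$ is invertible, (A2) holds with $q(y) = p_{W_J}(y \star \Delta_w^{-1})$. For $v \in W_J$, we have $\Hom(\Delta_v, q(y)) \simeq \Hom(\Delta_{vw}, y)$ by (H2). These $\Delta_v$ generate $\cH_J$, so (A3) follows from (H1).

It remains to see that $p(\Delta_w)$ lies in $\cH[Z_{n-1}]$. Any $v \in W_J Z_{n-1} \smallsetminus Z_{n-1}$ lies outside $Z_n$, so $\Hom(\Delta_v, p(\Delta_w)) \simeq \Hom(\Delta_v, \Delta_w) = 0$. Now apply (H1).
\end{proof}

\subsection{Main theorem}

\subsubsection{}
Let $\cH' := \colim_{J \in \cP} \cH_J$, and fix an $\cH'$-module $\cM$. Define
\[
	X_n(J) := \Map_{\cH_J}\big(\cH[W_J Z_n], \cM\big).
\]
The algebras $\cH_J$ and the modules $\cH[W_J Z_n]$ are full subcategories of $\cH$ which grow with $J$ and $n$. Thus, restriction makes $X$ a functor from $(\mathbb{Z}_{\ge 0} \times \cP)^\op$ to spaces. Below, $\lim_J$ means the limit over $\cP^\op$.

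\begin{prop} \label{step}
For $n \ge 1$, the map $\lim_J X_n(J) \to \lim_J X_{n-1}(J)$ is an equivalence.
\end{prop}
\begin{proof}
Put $D := D(w_n)$. We claim that the following square is cartesian for every $J \in \cP$:
\[
\begin{tikzcd}
	X_n(J) \ar[r] \ar[d] & X_n(J \cap D) \ar[d] \\
	X_{n-1}(J) \ar[r] & X_{n-1}(J \cap D)
\end{tikzcd}
\]
If $J \cap D \neq \emptyset$, then both vertical maps are equivalences by Lemma~\ref{cosets}(i). If $J \cap D = \emptyset$, then Lemma~\ref{cosets}(ii) and Proposition~\ref{attach} exhibit both vertical maps as pullbacks of $\Arr(\cM)^\simeq \to \cM^\simeq$. They do so compatibly, because both are evaluated on the same attaching arrow. This proves the claim.

Now take the limit over $J$. The functor $J \mapsto J \cap D$ is right adjoint to the inclusion into $\cP$ of the poset of subsets of $D$, so precomposing with it does not change limits over the opposite posets. The smaller poset has the terminal object $D$. Hence the right column of the limit square is $X_n(D) \to X_{n-1}(D)$, which is an equivalence by Lemma~\ref{cosets}(i) because $D \neq \emptyset$. The limit square is cartesian, so its left column is an equivalence too.
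\end{proof}

\begin{thm} \label{mainthm}
The functor $\cH_\bullet : \cP^\triangleright \to \alg(\cat)$ exhibits $\cH$ as the colimit of the $\cH_J$.
\end{thm}
\begin{proof}
Let $F : \cH' \to \cH$ be the induced monoidal functor, and use it to view $\cH$ as an $\cH'$-module. For any $\cH'$-module $\cM$, restriction gives equivalences
\[
	\Map_{\cH'}(\cH, \cM)
	\xrightarrow{\sim} \lim_J \Map_{\cH_J}(\cH, \cM)
	\xrightarrow{\sim} \lim_n \lim_J X_n(J)
	\xrightarrow{\sim} \lim_J X_0(J)
	\xrightarrow{\sim} \cM^\simeq.
\]
The first is Lemma~\ref{local}, the second comes from~\ref{filt}, and the third from Proposition~\ref{step}. The last holds because evaluation at $\one$ identifies $X_0$ with the constant functor $\cM^\simeq$, and $\cP$ has a least element.

The composite is evaluation at $\one$, that is, precomposition with $F$:
\[
	\Map_{\cH'}(\cH, \cM) \to \Map_{\cH'}(\cH', \cM) \simeq \cM^\simeq.
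\]
By the Yoneda lemma, $F$ is an equivalence of $\cH'$-modules. A monoidal functor which is an equivalence of DG-categories is an equivalence in $\alg(\cat)$.
\end{proof}

\end{document}
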